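\documentclass[final]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\def \R {\mathbb R}
\def \B {\mathbb B_n}
\def \dbm {d_{\operatorname{BM}}}
\def \dovr {d_{\operatorname{ovr}}}
\def \conv {\operatorname{conv}}
\def \cP {\mathcal P}
\def \cL {\mathcal L}
\def \cS {\mathcal S}
\def \cQ {\mathcal Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Approximation by semidefinite programs]{Approximation of convex bodies by linear and semidefinite programs of given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Litvak, Rudelson and Tomczak-Jaegermann \cite{LRT} found an origin-symmetric convex body in $\R^n$ whose Banach--Mazur distance to every projection of a polytope with $N=n^k$ facets is at least $c\sqrt{n/(k\log n)}$.
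The known upper bounds for this distance are $C\sqrt{n/k}$ for origin-symmetric bodies and $Cn/\log N$ for general ones.
We show that for every fixed $k\geq 2$ both upper bounds have the right order, even if polytopes are replaced by projections of spectrahedra, or of arbitrary systems of quadratic inequalities.
More precisely, if $\cS_N^n$ is the class of projections of spectrahedra defined by $N\times N$ matrices and $n^2\leq N=n^k\leq e^n$, then
\[ \sup_{K=-K}\dbm(K,\cS_N^n)\geq c\,\frac{\sqrt n}{k},\qquad c\,\frac n{\log N}\leq \sup_K \dbm(K,\cS_N^n)\leq C\frac n{\log N}.\]
We also find the order of the corresponding outer volume ratio distance.
Finally, at every accuracy, the size of a semidefinite program needed to approximate the worst origin-symmetric body is polynomially equivalent, up to a power of $n$, to the number of vertices of a polytope needed for the same task.
\end{abstract}
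\maketitle

\section{Introduction}

How accurately can an arbitrary convex body in $\R^n$ (a compact convex set with non-empty interior) be approximated by a set that has a short description?
John's theorem provides an ellipsoid that approximates it within a factor $n$, and within $\sqrt n$ if the body is origin-symmetric.
Barvinok and Veomett \cite{BV} studied what can be gained by using other tractable sets, in particular the feasible regions of linear and semidefinite programs of polynomial size.

Let $\mathcal C$ be a class of measurable subsets of $\R^n$ that is invariant under invertible affine maps, and write $|\cdot|$ for volume.
The {\it Banach--Mazur distance} and the {\it outer volume ratio distance} from a convex body $K$ to $\mathcal C$ are
\begin{align*}
\dbm(K,\mathcal C)&=\inf\{\tau\geq 1: K\subseteq L\subseteq \tau K+v \text{ for some } L\in\mathcal C,\ v\in\R^n\},\\
\dovr(K,\mathcal C)&=\inf\{(|L|/|K|)^{1/n}: K\subseteq L,\ L\in\mathcal C\}.
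\end{align*}

We consider four classes.
The class $\cP_N^n$ consists of the full-dimensional polytopes with at most $N$ vertices.
The class $\cL_N^n$ consists of the convex bodies that are affine images of polytopes, of any dimension, with at most $N$ facets.
The class $\cS_N^n$ of {\it spectrahedral shadows} of size $N$ consists of the sets
\[\Big\{x\in\R^n:\ A_0+\sum_{i=1}^n x_iA_i+\sum_{j=1}^m y_jB_j \text{ is positive semidefinite for some } y\in\R^m\Big\},\]
where $A_i,B_j$ are real symmetric $N\times N$ matrices.
Finally, $\cQ_N^n$ consists of the sets
\begin{equation}\label{eq_Q}
\{x\in\R^n:\ q_1(x,y)\geq0,\ldots,q_N(x,y)\geq 0 \text{ for some } y\in\R^N\},
\end{equation}
where the $q_j$ are real polynomials of degree at most $2$.
These last sets need not be convex; they include, for instance, the feasible regions of programs with $0/1$ variables.
We have
\begin{equation}\label{eq_classes}
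\cP_N^n\subseteq\cL_N^n\subseteq\cS_N^n\subseteq\cQ_{2N^2}^n \qquad\text{and}\qquad \cL_N^n\subseteq\cQ_N^n .
\end{equation}
For the third inclusion, take the $B_j$ linearly independent, so that $m\leq N(N+1)/2$, and use that a symmetric matrix is positive semidefinite exactly when it is the square of a symmetric matrix.

The best known upper bounds are attained by polytopes with few vertices.
In the symmetric case, \cite[Theorem 1.1]{Barvinok} contains the following estimate.
\begin{theorem}\label{res_barvinok}
Let $j\geq1$ be an integer, $N=8\binom{n+j}{j}$, and $\tau^j\geq 6\binom{n+j}{j}^{1/2}$. Then $\dbm(K,\cP_N^n)\leq\tau$ for every origin-symmetric convex body $K\subseteq\R^n$.
\end{theorem}
For $N=n^k$ this gives a bound of order $\sqrt{n/k}$.
Without symmetry, the next bound follows from the work of Nasz\'odi \cite{Naszodi}. We recall its short proof in Section \ref{sec_upper}.
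\begin{theorem}\label{res_naszodi}
If $n\geq2$ and $n^2\leq N\leq e^n$, then $\dbm(K,\cP_N^n)\leq Cn/\log N$ for every convex body $K\subseteq\R^n$, where $C$ is a universal constant.
\end{theorem}

In the opposite direction, a question from \cite{BV} about linear programs was answered in \cite{LRT} by means of random polytopes.
\begin{theorem}[\cite{LRT}]\label{res_LRT}
For every $N>n$ there is an origin-symmetric convex body $K\subseteq\R^n$ with
\[\dbm(K,\cL_N^n)\geq c\sqrt{\frac{n}{\log(2N\log(2N)/n)}},\]
where $c>0$ is a universal constant.
\end{theorem}
For $N=n^k$ with $k\geq2$ fixed, this leaves a gap of order $\sqrt{\log n}$ for symmetric bodies and a polynomial gap for general ones, and it does not cover semidefinite programs.
Obstructions specific to non-symmetric bodies were found by Huang \cite{Huang} and by Huang and Rudelson \cite{HR}. They concern polytopes and a prescribed center of homothety, whereas the vector $v$ in the definition of $\dbm$ is free.

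We close both gaps for every fixed $k$, and we do so in the largest of the four classes.
\begin{theorem}\label{res_main}
There is a universal constant $c>0$ with the following property.
Let $N\geq n\geq2$ and write $N=n^k$ with $k$ real. Then there are polytopes $K_1,K_2,K_3\subseteq\R^n$, with $K_1$ and $K_3$ origin-symmetric, such that
\begin{align}
\dbm(K_1,\cQ_N^n)&\geq c\max\Big\{\frac{\sqrt n}{k},\sqrt{\frac n{\log N}}\Big\},\label{eq_main1}\\
\dbm(K_2,\cQ_N^n)&\geq c\,\frac n{\log N},\label{eq_main2}\\
\dovr(K_3,\cQ_N^n)&\geq c\sqrt{\frac n{\log N}}.\label{eq_main3}
\end{align}
\end{theorem}

Together with the upper bounds, this gives two-sided estimates.
\begin{corollary}\label{res_orders}
Let $n\geq2$ and $n^2\leq N=n^k\leq e^n$, and let $\mathcal C$ be any of $\cL_N^n$, $\cS_N^n$, $\cQ_N^n$. Then
\begin{gather*}
c\max\Big\{\frac{\sqrt n}{k},\sqrt{\frac n{k\log n}}\Big\}\leq \sup_{K=-K}\dbm(K,\mathcal C)\leq C\sqrt{\frac nk},\\
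c\,\frac n{\log N}\leq\sup_K\dbm(K,\mathcal C)\leq C\frac n{\log N},\\
c\sqrt{\frac n{\log N}}\leq\sup_K\dovr(K,\mathcal C)\leq C\sqrt{\frac n{\log N}},
\end{gather*}
where $K$ ranges over convex bodies in $\R^n$ and $c,C>0$ are universal constants.
The first two lines also hold for $\mathcal C=\cP_N^n$.
\end{corollary}

Thus semidefinite programs of polynomial size improve on John's ellipsoid only by a constant factor for symmetric bodies, and by a factor of order $\log n$ for general bodies.

When $k$ grows with $n$, the two sides of the first line differ by a factor of order $\sqrt{\min\{k,\log n\}}$, and we do not remove it.
Propositions \ref{res_prop_symmetric} and \ref{res_prop_vertices} show that this is the gap in the open problem of the minimal rank of a perturbed identity matrix \cite{Alon}.
Whatever the answer to that problem, the four classes behave alike:
\begin{theorem}\label{res_equivalence}
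Let $N\geq n\geq 2$ and $\tau>1$. Suppose that for every origin-symmetric convex body $K\subseteq\R^n$ there is $L\in\cQ_N^n$ with $K\subseteq L\subseteq\tau K$.
Then $L$ can always be chosen to be an origin-symmetric polytope with at most $N^C$ vertices, where $C$ is a universal constant.
\end{theorem}

Several ingredients of the proofs come from earlier work.
Counting arguments for extended formulations go back to Rothvo\ss{} \cite{Rothvoss}, and were extended to semidefinite programs in \cite{BDP,AKW}.
We count instead the traces on a finite set, following Goldberg and Jerrum \cite{GJ}.
Subfamilies of an almost orthogonal system were used by Pisier \cite{Pisier} to produce many distant norms.
We remove the logarithm in Theorem \ref{res_LRT} by taking a random subfamily of an algebraic system, that of DeVore \cite{DeVore}.
The bound \eqref{eq_main2} comes from a product of cones of logarithmic dimension.
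For \eqref{eq_main3} we follow the scheme of Klartag and Koldobsky \cite{KK} and Haddad \cite{Haddad}, in which Gluskin's volume estimate is applied to a finite set that is well distributed with respect to a whole family of tests.

\section{Proof of Theorem \ref{res_main}}

We first bound the combinatorial complexity of $\cQ_N^n$, then construct the bodies, and assemble the proof at the end.
The letters $c,C,C'$ stand for positive universal constants whose values may vary, while $c_0$ is fixed in Lemma \ref{res_traces}.
We write $\B$ for the Euclidean unit ball, $e_1,\ldots,e_n$ for the canonical basis and $h_K$ for the support function of $K$.
The {\it traces} of a family of sets on a finite set $T$ are its intersections with $T$.
The {\it VC dimension} of the family is the largest size of a set $T$ all of whose subsets are traces. For half-spaces in $\R^n$ it equals $n+1$.

We shall use four known results. The first is a special case of quantifier elimination.
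\begin{lemma}[{\cite[Theorem 14.16]{BPR}}]\label{res_elimination}
Let $q_1,\ldots,q_s$, with $s\geq2$, be real polynomials of degree at most $3$ in $(u,y)\in\R^l\times\R^m$.
There are at most $s^{C(l+1)(m+1)}$ real polynomials in $u$, of degree at most $2^{C(m+1)}$, whose signs at $u$ determine whether the system $q_1(u,y)\geq0,\ldots,q_s(u,y)\geq0$ has a solution $y$.
\end{lemma}

\begin{lemma}[\cite{PR}]\label{res_signs}
A list of $s\geq1$ real polynomials of degree at most $D\geq1$ in $p$ variables takes at most $(CsD)^p$ different sign vectors in $\{-,0,+\}^s$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 10.2.4]{Matousek}}]\label{res_net}
Let $\mu$ be a probability measure on $\R^n$, let $\mathcal F$ be a family of semialgebraic sets of VC dimension at most $D\geq2$, and let $0<\varepsilon\leq1/2$.
Then the support of $\mu$ contains a set of at most $CD\varepsilon^{-1}\log(1/\varepsilon)$ points that meets every $F\in\mathcal F$ with $\mu(F)\geq\varepsilon$.
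\end{lemma}

\begin{lemma}[\cite{Gluskin}]\label{res_gluskin}
If $p_1,\ldots,p_m\in\B$ and $m\geq n$, then
\[|\conv\{\pm p_1,\ldots,\pm p_m\}|^{1/n}\leq C\,\frac{\sqrt{\log(1+m/n)}}{n}.\]
\end{lemma}

The next estimate does not depend on the size or the precision of the coefficients in \eqref{eq_Q}.
\begin{lemma}\label{res_traces}
There is a universal integer $c_0\geq1$ such that, for $N\geq\max\{n,2\}$ and $M=N^{c_0}$, the class $\cQ_N^n$ has at most $2^{M/2}$ traces on any set of at most $2M$ points.
In particular its VC dimension is less than $2M$.
\end{lemma}
\begin{proof}
Collect the coefficients of $q_1,\ldots,q_N$ in \eqref{eq_Q} in a vector $a\in\R^p$, where $p=N\binom{n+N+2}{2}\leq 6N^3$, and call the corresponding set $L_a$.
Each $q_j$ has degree at most $3$ in $(a,x,y)$.
Apply Lemma \ref{res_elimination} with $u=(a,x)$.
It gives at most $2^{N^C}$ polynomials in $(a,x)$, of degree at most $2^{N^C}$, whose signs determine whether $x\in L_a$.

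Substitute for $x$ each point of a set $T$ with at most $2M$ elements.
The trace $L_a\cap T$ is then determined by the signs of at most $2M\,2^{N^C}$ polynomials in $a$.
By Lemma \ref{res_signs} the number of traces is at most
\[\big(2CM\,4^{N^C}\big)^p\leq(4M)^D,\qquad\text{where } D=N^{C'}\]
and $C'$ is a universal integer that does not depend on $c_0$.
Take $c_0=2C'+6$, so that $M\geq64D^2$.
Since $\log_2(4M)\leq4\sqrt M$, we get $(4M)^D\leq2^{4D\sqrt M}\leq 2^{M/2}$.
\end{proof}

For $\tau>0$, a {\it $\tau$-system of size $M$} in $\R^n$ is a list of pairs of vectors $(x_i,\theta_i)$, $1\leq i\leq M$, such that
\[\ip{x_i}{\theta_i}=1\quad\text{for all } i,\qquad |\ip{x_i}{\theta_j}|<1/\tau\quad\text{for } i\neq j.\]
Such a system exists exactly when some $M\times M$ matrix of rank at most $n$ has ones on the diagonal and entries of absolute value less than $1/\tau$ elsewhere.
We need two standard examples, the first of which is taken from \cite{DeVore}.

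\begin{lemma}\label{res_systems}
\begin{enumerate}
\item If $q\leq\sqrt n$ is a prime and $1\leq r<q$ is an integer, then $\R^n$ contains a $\frac q{2r}$-system of size $q^{r+1}$.
\item For every $M\geq2$, $\R^n$ contains a $\frac13\sqrt{n/\log M}$-system of size $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), index $q^2$ of the coordinates by $\mathbb F_q^2$.
For each polynomial $f\in\mathbb F_q[t]$ of degree at most $r$, let $x_f=\theta_f$ be $q^{-1/2}$ times the indicator of the graph of $f$.
These are unit vectors. Two different polynomials agree at no more than $r$ points, so the other inner products lie in $[0,r/q]$.

For (2), take $x_i=\theta_i$ independent and uniform in $\{\pm n^{-1/2}\}^n$, and put $t=3\sqrt{\log M/n}$.
By Hoeffding's inequality, $|\ip{x_i}{x_j}|\geq t$ holds for some $i\neq j$ with probability at most $M^2e^{-nt^2/2}=M^{-5/2}<1$.
\end{proof}

\begin{definition}\label{def_bodies}
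Given a $\tau$-system of size $M$ in $\R^n$, fix $\delta>0$ such that $\delta|\ip{e_l}{\theta_i}|<1/\tau$ for all $l,i$. For $S\subseteq\{1,\ldots,M\}$ let
\[K_S=\conv\big(\{\pm x_i: i\in S\}\cup\{\pm\delta e_1,\ldots,\pm\delta e_n\}\big).\]

Given a full-dimensional origin-symmetric polytope $X\subseteq\R^b$ with $b<n$, write $n=m(b+1)+r$ with $0\leq r\leq b$. Consider the cones
\[\Gamma=\{(t,x)\in\R\times\R^b: t\geq0,\ x\in tX\},\qquad \Lambda=\Gamma^m\times[0,\infty)^r\subseteq\R^n.\]
For $z=(t_1,x_1,\ldots,t_m,x_m,w)\in\R^n$ put $\ell(z)=\sum_j t_j+\sum_i w_i$, and let
\[J(X)=\{z\in\Lambda:\ell(z)\leq1\}.\]
\end{definition}

Both $K_S$ and $J(X)$ are polytopes with non-empty interior.
Each of the next three propositions accounts for one inequality in Theorem \ref{res_main}.

\begin{proposition}\label{res_prop_symmetric}
Let $N\geq\max\{n,2\}$, and suppose that $\R^n$ contains a $\tau$-system of size $M=N^{c_0}$.
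Choose $S\subseteq\{1,\ldots,M\}$ uniformly at random.
With probability at least $1-2^{-M/2}$ there are no $L\in\cQ_N^n$ and $v\in\R^n$ with
\begin{equation}\label{eq_sandwich}
K_S\subseteq L\subseteq\tau K_S+v.
\end{equation}
For such $S$ we have $\dbm(K_S,\cQ_N^n)\geq\tau$.
\end{proposition}
\begin{proof}
We claim that \eqref{eq_sandwich} implies
\[S=\{i: x_i\in L\text{ and }-x_i\in L\}.\]
If $i\in S$, then $\pm x_i\in K_S\subseteq L$.
Conversely, suppose that $\pm x_i\in L$.
Since $K_S$ is symmetric, both $x_i-v$ and $x_i+v$ belong to $\tau K_S$, and hence so does their midpoint $x_i$.
Therefore $h_{K_S}(\theta_i)\geq1/\tau$.
If $i$ were not in $S$, every point generating $K_S$ would have inner product less than $1/\tau$ with $\theta_i$. So $i\in S$, and the claim holds.

Thus $S$ is determined by the trace of $L$ on $\{\pm x_1,\ldots,\pm x_M\}$.
By Lemma \ref{res_traces}, at most $2^{M/2}$ of the $2^M$ sets $S$ can satisfy \eqref{eq_sandwich}.
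The last assertion follows because $\tau'K_S\subseteq\tau K_S$ for $0<\tau'\leq\tau$.
\end{proof}

The next proposition shows that the translation $v$ cannot help in all the factors of $\Lambda$ at once.
\begin{proposition}\label{res_prop_cones}
Let $X$ and $m$ be as in Definition \ref{def_bodies}.
If $L\in\cQ_N^n$ satisfies $J(X)\subseteq L\subseteq\tau J(X)+v$ with $\tau\geq1$, then there is $L'\in\cQ_N^b$ with
\[X\subseteq L'\subseteq\Big(1+\frac{2(\tau-1)}m\Big)X.\]
\end{proposition}
\begin{proof}
Write $J=J(X)$ and $a=-v$, so that $J+a\subseteq L+a\subseteq\tau J\subseteq\Lambda$.
Since $0\in J$, we have $a\in\Lambda$.
Since $\ell$ attains the value $1$ on $J$ and is at most $\tau$ on $\tau J$, we also have $\ell(a)\leq\tau-1$.

Let $(\alpha_j,u_j)\in\Gamma$, $1\leq j\leq m$, be the components of $a$ in the $m$ copies of $\Gamma$.
The $\alpha_j$ are non-negative and their sum is at most $\ell(a)$, so we can fix $j$ with $\alpha_j\leq(\tau-1)/m$.

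Let $\phi(x)\in\R^n$ be the vector whose $j$-th component is $(1,x)$ and whose other components vanish, and put $L'=\phi^{-1}(L)$.
As $\phi$ is affine, $L'\in\cQ_N^b$. As $\phi(X)\subseteq J$, we have $X\subseteq L'$.
If $x\in L'$, then $\phi(x)+a\in\Lambda$, and the $j$-th component gives $x+u_j\in(1+\alpha_j)X$.
By the symmetry of $X$ we have $-u_j\in\alpha_jX$. Hence $x\in(1+2\alpha_j)X$.
\end{proof}

\begin{proposition}\label{res_prop_volume}
For $N\geq n\geq2$ there is an origin-symmetric polytope $K\subseteq\B$ with non-empty interior such that $|K|^{1/n}\leq C\sqrt{\log N}/n$, and such that $|L|\geq|\B|/2$ whenever $K\subseteq L\in\cQ_N^n$.
\end{proposition}
\begin{proof}
By Lemma \ref{res_traces}, the complements of the members of $\cQ_N^n$ form a family of VC dimension less than $2N^{c_0}$.
Apply Lemma \ref{res_net} to this family, with $\varepsilon=1/2$ and the uniform probability measure on $\B$.
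We get at most $CN^{c_0}$ points $p_i\in\B$ such that every $L\in\cQ_N^n$ containing all of them satisfies $|\B\setminus L|<|\B|/2$.
Let $K$ be the convex hull of the points $\pm p_i$ and $\pm e_1,\ldots,\pm e_n$.
The bound on $|K|$ is Lemma \ref{res_gluskin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res_main}]
Put $M=N^{c_0}$. Both distances are always at least $1$, so we may disregard the cases in which the claimed order of magnitude is bounded by a universal constant.

We begin with \eqref{eq_main1}.
Lemma \ref{res_systems}(2) and Proposition \ref{res_prop_symmetric} give an origin-symmetric polytope at distance at least $\frac13\sqrt{n/(c_0\log N)}$ from $\cQ_N^n$.
For the other term we may assume $n\geq16$. By Bertrand's postulate there is a prime $q$ with
\[n^{1/4}\leq\sqrt n/2<q\leq\sqrt n.\]
Let $r=\lceil4c_0k\rceil\leq5c_0k$, so that $q^r\geq n^{c_0k}=M$.
If $r\geq q$, then $\sqrt n/k\leq10c_0$ and there is nothing to prove.
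Otherwise Lemma \ref{res_systems}(1) and Proposition \ref{res_prop_symmetric} give an origin-symmetric polytope at distance at least
\[\frac q{2r}\geq\frac{\sqrt n}{20c_0k}\]
from $\cQ_N^n$. We let $K_1$ be the farther of the two polytopes.

For \eqref{eq_main2}, let $b=\lceil81\log M\rceil\leq C\log N$. We may assume $b<n$.
By Lemma \ref{res_systems}(2), $\R^b$ contains a $3$-system of size $M$.
Proposition \ref{res_prop_symmetric}, applied in $\R^b$, gives an origin-symmetric polytope $X$ for which no $L'\in\cQ_N^b$ satisfies $X\subseteq L'\subseteq3X$.
Take $K_2=J(X)$.
By Proposition \ref{res_prop_cones}, the inclusions $K_2\subseteq L\subseteq\tau K_2+v$ with $L\in\cQ_N^n$ force $\tau>m+1$. Therefore
\[\dbm(K_2,\cQ_N^n)\geq m+1\geq\frac n{b+1}\geq c\,\frac n{\log N}.\]

Finally, \eqref{eq_main3} follows from Proposition \ref{res_prop_volume} and $|\B|^{1/n}\geq c/\sqrt n$.
\end{proof}

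\section{Proofs of Corollary \ref{res_orders} and Theorem \ref{res_equivalence}}\label{sec_upper}

Every convex body lies between a simplex of maximal volume and the dilate of that simplex by $n+2$ about its centroid.
Hence, in proving the upper bounds for $n^2\leq N\leq e^n$, we may assume that $n$ and $N$ exceed any given constant.

\begin{proof}[Proof of Theorem \ref{res_naszodi}]
Place the centroid of $K$ at the origin and put $t=\log N/(8n)\leq1/8$.
Given $\theta\neq0$, choose $x\in K$ with $\ip x\theta=h_K(\theta)$.
The set $K\cap\{\ip\cdot\theta\geq th_K(\theta)\}$ contains $tx+(1-t)(K\cap\{\ip\cdot\theta\geq0\})$.
By Gr\"unbaum's inequality \cite{Grunbaum}, its volume is at least
\[e^{-1}(1-t)^n|K|\geq e^{-1}N^{-1/4}|K|.\]
By Lemma \ref{res_net}, some set of at most $CnN^{1/4}\log N\leq N$ points of $K$ meets all these half-spaces.
Its convex hull $P$ satisfies $tK\subseteq P\subseteq K$.
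\end{proof}

\begin{proof}[Proof of Corollary \ref{res_orders}]
The lower bounds follow from \eqref{eq_classes} and Theorem \ref{res_main} applied with $2N^2$ in place of $N$.

For the first upper bound, assume $n\geq9$ and take $j=\lfloor\log(N/8)/\log(n+1)\rfloor$.
Then $\max\{1,ck\}\leq j\leq n$ and $8\binom{n+j}j\leq8(n+1)^j\leq N$.
Since $\binom{n+j}j\leq(2en/j)^j$, Theorem \ref{res_barvinok} applies with $\tau=6\sqrt{2en/j}$.
The second upper bound is Theorem \ref{res_naszodi}.

For the third, let $b=\lfloor\log N/10\rfloor\geq1$, and split the coordinates into $m=\lceil n/b\rceil$ blocks of size at most $b$.
The unit sphere of each block has a $\frac12$-net with at most $5^b$ points.
The convex hull of these nets lies in $\B$, has at most $m5^b\leq N/2$ vertices, and contains $\rho\B$, where
\[\rho=\frac1{2\sqrt m}\geq c\sqrt{\frac{\log N}n}.\]
By a theorem of Macbeath \cite{Macbeath}, the largest proportion of the volume of a convex body that can be filled by an inscribed polytope with at most a given number of vertices is smallest for the ball.
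Apply this to the polar $E^\circ$ of $E=K-K$, and add the opposite vertices.
We get an origin-symmetric polytope $P\subseteq E^\circ$ with at most $N$ vertices and $|P|\geq\rho^n|E^\circ|$.

The polar $P^\circ$ has at most $N$ facets, and it contains $E$ and hence a translate of $K$.
The Blaschke--Santal\'o, Bourgain--Milman and Rogers--Shephard inequalities (see \cite{AGM}) give, in this order,
\[|P^\circ|\leq\frac{|\B|^2}{\rho^n|E^\circ|}\leq(C/\rho)^n|E|\leq(4C/\rho)^n|K|.\qedhere\]
\end{proof}

We finish with a converse to Proposition \ref{res_prop_symmetric}: a large $\tau$-system is the only obstruction to approximation within the factor $\tau$.

\begin{proposition}\label{res_prop_vertices}
Let $\tau>1$ and $M\geq2$, and suppose that $\R^n$ contains no $\tau$-system of size $M$.
Then for every origin-symmetric convex body $K\subseteq\R^n$ there is an origin-symmetric polytope $L$, with at most $CnM\log M$ vertices, such that $K\subseteq L\subseteq\tau K$.
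\end{proposition}
\begin{proof}
For every $\theta\in\partial K^\circ$ choose $x_\theta\in K$ with $\ip{x_\theta}\theta=1$.
Put $a(\eta,\theta)=1$ if $|\ip{x_\eta}\theta|\geq1/\tau$, and $a(\eta,\theta)=0$ otherwise.

Fix a non-empty finite set $\Theta\subseteq\partial K^\circ$, and join distinct $\eta,\theta\in\Theta$ by an edge if $a(\eta,\theta)+a(\theta,\eta)\geq1$.
An independent set of this graph yields a $\tau$-system, so it has fewer than $M$ elements.
The Motzkin--Straus theorem \cite{MS} says that two independent samples from any probability measure $\nu$ on the vertices of a graph are equal or adjacent with probability at least the reciprocal of the independence number.
Hence
\[\sum_{\eta,\theta\in\Theta}a(\eta,\theta)\nu(\eta)\nu(\theta)\geq\frac1{2M}.\]
So for every $\nu$ there is $\eta\in\Theta$ with $\sum_\theta a(\eta,\theta)\nu(\theta)\geq1/(2M)$.
By the minimax theorem, there is a probability measure $\mu$ on $\Theta$ such that
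\[\sum_\eta\mu(\eta)a(\eta,\theta)\geq\frac1{2M}\qquad\text{for every }\theta\in\Theta.\]

Choose $\eta$ according to $\mu$, and an independent uniform sign.
The random point $\pm x_\eta$ lies in each half-space $\{\ip\cdot\theta\geq1/\tau\}$, $\theta\in\Theta$, with probability at least $1/(4M)$.
By Lemma \ref{res_net} there are $z_1,\ldots,z_s\in K$, where $s=\lceil CnM\log M\rceil$ does not depend on $\Theta$, such that
\begin{equation}\label{eq_hit}
\max_i\ip{z_i}\theta\geq1/\tau
\end{equation}
for all $\theta\in\Theta$.

For each $\theta$, condition \eqref{eq_hit} defines a closed subset of the compact set $K^s$, and we have shown that finitely many of these subsets always intersect.
Thus one $s$-tuple satisfies \eqref{eq_hit} for all $\theta\in\partial K^\circ$.
The polytope $L=\tau\conv\{\pm z_1,\ldots,\pm z_s\}$ then satisfies $h_L\geq h_K$ and $L\subseteq\tau K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res_equivalence}]
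By the hypothesis and Proposition \ref{res_prop_symmetric}, $\R^n$ contains no $\tau$-system of size $M=N^{c_0}$.
Proposition \ref{res_prop_vertices} then gives polytopes with at most $CnM\log M\leq N^{C'}$ vertices.
\end{proof}

\end{document}
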